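\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\def\ep{\varepsilon}
\def\ga{\gamma}
\def\ka{\kappa}
\def\la{\lambda}
\def\si{\sigma}
\def\de{\delta}
\def\Om{\Omega}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\EE{\mathbb E}
\def\div{{\rm div}\,}
\def\cqfd{\hfill$\Box$\par\bigskip}
\newcommand{\step}[1]{\par\medskip\noindent{\it #1}\ }
\newcommand{\pf}[1]{\par\noindent{\bf Proof of #1.}\ }

\title{Homogenization of linear transport equations.\\ The closure problem in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all the homogenized limits of linear transport equations in the plane whose velocities $b_\ep(x)$ are uniformly bounded and divergence free, or more generally have invariant densities bounded from above and below. No periodicity is assumed. Any limit is an average over a stationary measure on paths. We prove that such a measure can be reached if and only if two conditions hold. First, the second moment of its velocity is a singular matrix at almost every point. Second, the mean flux of its confined paths can be carried by periodic paths which turn only once. The approximating fields obey the same speed bound as the limit. As applications, we list all the translation invariant limits, and we give an equation with memory which is a homogenized limit along straight lines but not along circles.
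\end{abstract}

\section{Introduction}
Consider, for $\ep>0$, the transport equation
\begin{equation}\label{eque}
\left\{\begin{array}{ll}
\displaystyle {\partial u_\ep\over\partial t}-b_\ep\cdot\nabla_x u_\ep=0 & \mbox{in }(0,\infty)\times\RR^2,\\[2mm]
u_\ep(0,\cdot)=u^0_\ep & \mbox{in }\RR^2,
\end{array}\right.
\end{equation}
where the smooth velocity $b_\ep(x)$ has a smooth invariant density $\si_\ep(x)$:
\begin{equation}\label{adm}
|b_\ep|\le 1,\qquad a\le\si_\ep\le 1,\qquad \div(\si_\ep b_\ep)=0\quad\mbox{in }\RR^2.
\end{equation}
The constant $a\in(0,1]$ is fixed, and the two upper bounds are normalizations. The value $a=1$ corresponds to divergence free velocities.

This class of equations is not closed under weak convergence. Oscillating shear flows already produce memory terms, as shown by Tartar \cite{Tar1} and by Amirat, Hamdache, Ziani \cite{AHZ}. One line of research looks for conditions which exclude this effect. Brenier \cite{Bre2}, Hou, Xin \cite{HoXi} and Tassa \cite{Tas} used the ergodicity of a periodic flow. Briane \cite{Bri}, whose planar setting is \eqref{adm} up to regularity, replaced periodicity and ergodicity by a compactness assumption on a rectification of $b_\ep$; see also \cite{BrHe1}. A second line computes the limit, local or not, for a given periodic or random microstructure \cite{E,Tas,Dal,JaTz,BrHe2}, most recently in the work of Briane and Casado-D\'\i az \cite{BrCa}. Behind both lies the closure problem put forward by Tartar \cite{Tar1,Tar2}: {\em which evolutions are limits of equations \eqref{eque}?}

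We solve this problem in the plane. By compactness, the weak limit of $\si_\ep u_\ep$ has the form
\begin{equation}\label{rep}
v(t,x)=\int u^0(\ga(t))\,d\eta_x(\ga),
\end{equation}
where $\eta=\int\eta_x\,dx$ is a measure on paths which is invariant under time shifts, and $\eta_x$ is carried by the paths starting from $x$. The issue is to decide which measures $\eta$ occur. Theorem~\ref{thm} states that there are exactly two obstructions.
\begin{itemize}
\item The first one is local: the paths through a typical point have collinear velocities. They may have different speeds, wait, or turn back.
\item The second one is global. A closed streamline of the mean flow is approached by closed orbits which turn once, so the mean flux along it must be supplied by exactly periodic paths.
\end{itemize}
To our knowledge, no description of this closure was available, even for $a=1$ and for limits with constant coefficients.

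Most of the work lies in the sufficiency. From collinearity we deduce that the paths follow disjoint curves. We then replace $\eta$ by finitely many weighted paths, and untangle them. Finally, we thicken them into stream tubes, by extending Lipschitz maps with values in trees. The area of each tube is adjusted so as to give the right travel times.

Several ideas come from elsewhere. Measures on paths are the generalized flows of Brenier \cite{Bre1}, and we use them as in Ambrosio \cite{Amb}. Shnirelman \cite{Shn} approximated generalized flows by flows of {\em time dependent} fields in dimension at least three. For a single planar field, the reduction to motions along level curves is due to Alberti, Bianchini, Crippa \cite{ABC}. The first obstruction is a pointwise relative of the collinearity of rotation vectors on the two-dimensional torus \cite{FrMi,BrHe2}. Its use was suggested by Bonahon's description of measured laminations as currents with zero self-intersection \cite{Bon}. Our thickening lemma is a continuous analogue of the cut criterion of Okamura and Seymour \cite{OkSe}.

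Section~\ref{s.res} contains the theorem and its proof. In Section~\ref{s.exa} we apply it to limits with constant coefficients, and we show that the second obstruction is visible on the homogenized equation itself.

\subsubsection*{Notations}
\begin{itemize}
\item $\Gamma$ is the set of the $1$-Lipschitz paths $\ga:\RR\to\RR^2$, with locally uniform convergence. It is locally compact. Convergence of measures on $\Gamma$ is tested against $C_c(\Gamma)$.
\item $\theta_t\ga:=\ga(t+\cdot)$, and $\|\ga\|:=\sup_t\max(|\ga_1(t)|,|\ga_2(t)|)\in[0,\infty]$.
\item $R_\perp$ is the rotation by a right angle, and $|A|$ is the area or the length of a set $A$.
\item Two pairs of points of a Jordan curve {\em interlace} if the four points are distinct and alternate along the curve.
\end{itemize}

\section{The main result}\label{s.res}
A {\em stationary flow} is a non-negative measure $\eta$ on $\Gamma$, invariant under all the shifts $\theta_t$, whose image by $\ga\mapsto\ga(0)$ is $\si_\eta(x)\,dx$ with $\si_\eta\le1$. Stationary flows form a compact metrizable set. We write $\eta=\int\eta_x\,dx$, where $\eta_x$ has mass $\si_\eta(x)$ and is carried by $\{\ga(0)=x\}$. By stationarity $\dot\ga(0)$ exists $\eta$-a.e., and we set
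\[
\xi_\eta(x):=\int\dot\ga(0)\,d\eta_x,\qquad R_\eta(x):=\int\dot\ga(0)\otimes\dot\ga(0)\,d\eta_x,\qquad
S_\eta(t)u^0(x):=\int u^0(\ga(t))\,d\eta_x.
\]
Stationarity also gives $\div\xi_\eta=0$ and the following form of Poincar\'e recurrence: almost every path which stays in a given bounded open or closed set during a half-line of times stays there at all times.

A smooth pair $(\si_\ep,b_\ep)$ satisfying \eqref{adm} is called {\em admissible}. If $X_\ep$ is the flow of $b_\ep$, the image of $\si_\ep\,dx$ by $x\mapsto X_\ep(\cdot,x)$ is a stationary flow, denoted by $\eta_\ep$.

A {\em loop} is a periodic path, possibly constant, whose winding number over some period is $-1$, $0$ or $1$ about each point outside its range. For $r>0$, let $\eta^r$ be the restriction of $\eta$ to $\{\|\ga\|<r\}$. The two conditions are:
\begin{itemize}
\item[(C1)] $\det R_\eta=0$ a.e. in $\RR^2$.
\item[(C2)] For a.e. $r>0$ we have $\eta^r=\alpha+\beta$, where $\alpha$ and $\beta$ are stationary flows, $\alpha$ is carried by loops, and $\xi_\beta=0$.
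\end{itemize}

\begin{Thm}\label{thm}
A stationary flow $\eta$ is the limit of the flows $\eta_\ep$ of a sequence of admissible pairs if and only if $\si_\eta\ge a$ a.e. and conditions {\rm(C1)}, {\rm(C2)} hold.

Consequently, any sequence of admissible pairs has a subsequence for which there is such an $\eta$ with the following property. If $p\in(1,\infty)$ and $u^0_\ep\to u^0$ strongly in $L^p(\RR^2)$, the solution to \eqref{eque} satisfies
\begin{equation}\label{conv}
\si_\ep\,u_\ep(t,\cdot)\rightharpoonup S_\eta(t)u^0\quad\mbox{weakly in }L^p(\RR^2),\quad\mbox{for every }t\ge0.
\end{equation}
Conversely, for any such $\eta$ there is a sequence of admissible pairs for which \eqref{conv} holds.
\end{Thm}

\begin{Rem}\label{rem.R}
Condition (C1) means that there is a Borel field of unit vectors $\tau$ such that $\dot\ga(0)$ is parallel to $\tau(\ga(0))$ for $\eta$-a.e. $\ga$. It can be read on the operators $S_\eta(t)$, since
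\begin{equation}\label{Rlim}
R_\eta(x)=\lim_{t\to0}{1\over t^2}\int(\ga(t)-x)\otimes(\ga(t)-x)\,d\eta_x.
\end{equation}
The limits without memory of \cite{Bri} have $\si_\eta R_\eta=\xi_\eta\otimes\xi_\eta$. In general the difference $\si_\eta R_\eta-\xi_\eta\otimes\xi_\eta$ measures the initial strength of the memory. By (C1) it has rank at most one, and acts along $\xi_\eta$ wherever $\xi_\eta\ne0$.
\end{Rem}

\begin{Rem}
Only the bounds \eqref{adm} are imposed on the microstructure. We do not treat the finer problem in which the Young measure of $b_\ep$ is also prescribed.
\end{Rem}

The sufficiency relies on five lemmas, which are proved after the theorem. Let us first fix their setting. Let $\eta$ satisfy (C1), (C2) and be carried by $\la$-Lipschitz paths, with $1/2\le\la<1$.

\step{Generic lines.} For a unit vector $n$ and a Borel function $G\ge0$, the one-dimensional area formula gives
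\begin{equation}\label{area}
\int_\RR ds\int\sum_{t\in[0,1),\ \ga(t)\cdot n=s}G(\theta_t\ga)\,d\eta=\int G(\ga)\,|\dot\ga(0)\cdot n|\,d\eta.
\end{equation}
Hence almost every line normal to $n$ is {\em generic} for $\eta$, in the following sense. Almost every path meets it transversally, at a locally finite set of times. Moreover, the numbers of crossings per unit time in the directions $\pm n$ have the densities $\int(\dot\ga(0)\cdot n)^\pm\,d\eta_x$ along the line. The sum of these two measures is called the {\em flux}. Its density is at most $\la\,|\tau\cdot n|$.

\step{Test functions.} For $T\ge1$, let $\mathcal F_T$ be the set of the functions $F:\Gamma\to[-1,1]$ such that
\[
F(\ga)=0\ \mbox{ if }|\ga(0)|>T,\qquad |F(\ga)-F(\ga')|\le\max_{|t|\le T}|\ga(t)-\ga'(t)|.
\]
As $T$ varies, these functions determine the convergence of stationary flows. Fix $T$. Choose $r>2T+1$ such that $\eta^r=\alpha+\beta$ as in (C2), $\eta(\|\ga\|=r)=0$, and the sides of $\Om:=(-r,r)^2$ lie on generic lines.

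\step{Excursions.} A {\em mesh} is a finite subdivision of $\Om$ into open convex polygons, the {\em cells}, by segments of lines generic for both $\eta$ and $\beta$. Let $\Sigma$ be the union of the boundaries of the cells. A path is {\em trapped} if it stays forever in one cell. Let $\Gamma_*$ be the set of the non-trapped paths with $\ga(0)\in\Om$.

By recurrence, almost every non-trapped path visits the cells during bounded time intervals. The corresponding pieces $e$ of the path are its {\em excursions}, and $t_e$ denotes their duration. Counting excursions per unit time under $\eta$ defines a finite measure $m$ on the set of excursions.

More generally, counting marked times per unit time, and shifting the path to the marked time, defines a Palm measure. We use two standard facts about it. The flow is recovered from the Palm measure by integrating in time from one mark to the next. When marks recur, the Palm measure is invariant under the shift to the next mark. In particular, for each cell $Q$,
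\begin{equation}\label{kac}
\int_Q\si_\eta\,dx=\int_{e\subset Q}t_e\,dm+\eta(\mbox{paths trapped in }Q).
\end{equation}

\begin{Lem}\label{lem.mesh}
Let $\ka\in(0,1/16)$. There exist $\de>0$, a mesh whose cells have diameter at most $\ka$, and a family of \emph{good} cells covering $\Om$ up to an area $\ka$, with the following properties. In suitable orthonormal coordinates each good cell is $(0,\de)\times(0,h)$ with $h:=\ka^2\de$, and:
\begin{itemize}
\item[\rm(G1)] for each $s>0$, the flux through the part of a horizontal side within distance $s$ of a given corner of this side is at most $\ka^4s$;
\item[\rm(G2)] the excursions in the cell which are not \emph{straight}, that is, which do not join the two vertical sides, have $m$-measure at most $3\ka^2h$.
\end{itemize}
\end{Lem}

The {\em nodes} are the vertices of the cells and the midpoints of the horizontal sides of the good cells.

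\begin{Lem}\label{lem.link}
There exist a countable set $\Sigma_0\subset\Sigma$ containing the nodes and, for each cell $Q$, a Borel family of pairs of distinct points of $\partial Q\setminus\Sigma_0$, called \emph{links}, with the following properties. Two different links of $Q$ are disjoint and do not interlace. For $m$-a.e. excursion in $Q$, the end points avoid $\Sigma_0$, and they either coincide or form a link of $Q$.
\end{Lem}

\step{Leaves and circuits.} A point of $\Sigma\setminus\Sigma_0$ has two sides, and at most one link on each side. The connected components of the graph of links, called {\em leaves}, are therefore chains or cycles. Given a point and one of its sides, we number the points of its leaf by consecutive integers, increasing towards this side. A cycle is unrolled periodically. A concatenation of excursions as in Lemma~\ref{lem.link} then becomes a walk in $\ZZ$ with steps $0,\pm1$.

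A {\em circuit} $c$ is a finite concatenation of this kind, of one of two types:
\begin{itemize}
\item {\em open}: it goes from $\partial\Om$ to $\partial\Om$ and meets $\partial\Om$ only at its ends;
\item {\em closed}: it returns to its starting point, avoids $\partial\Om$, uses at least two cells, and its walk has total displacement $0$ or, if the leaf is a cycle of $N$ points, $\pm N$.
\end{itemize}
Open circuits are extended to $\RR$ by constants, and closed ones periodically. If $L_c$ is the duration of $c$, we set $F[c]:=\int_0^{L_c}F(\theta_tc)\,dt$.

Two consecutive excursions of a circuit may lie in the same cell. Their junction is then called a {\em contact}. The other junctions, and the ends of an open circuit, are {\em crossings}. The pieces between consecutive crossings are {\em passages}. A measure $q$ on circuits induces a measure $m_q$ on excursions, by counting the excursions of each circuit.

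\begin{Lem}\label{lem.circ}
For any $\ka'>0$ there is a finite measure $q$ on circuits such that $m_q\le m$ and
\[
\int t_e\,d(m-m_q)\le\ka',\qquad \int\#\{\mbox{\rm contacts of }c\}\,dq\le\ka',\qquad
\sup_{F\in\mathcal F_T}\Big|\int F[c]\,dq-\int_{\Gamma_*}F\,d\eta\Big|\le\ka'.
\]
\end{Lem}

\begin{Lem}\label{lem.unt}
Given finitely many circuits, their crossings can be moved along $\Sigma$, by arbitrarily small amounts, to distinct points such that no two passages in the same cell have interlacing ends.
\end{Lem}

The last lemma does not involve $\eta$. Let $D$ be a polygonal Jordan domain. On $\partial D$ take finitely many disjoint closed segments, the {\em gates}, which avoid the vertices. Group them in non-interlacing pairs $e$, each made of an entry and an exit, and give each pair a weight $w_e>0$. Let $\phi_e:\partial D\to[0,w_e]$ be continuous, affine on the two gates of $e$, and equal to $0$ and $w_e$ respectively on the two remaining arcs. Set
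\[
d(x,y):=\sum_e|\phi_e(x)-\phi_e(y)|.
\]
If the weight $w_e$ is spread uniformly over each gate of $e$, then $d(x,y)$ is at most the weight of either arc of $\partial D$ between $x$ and $y$.

\begin{Lem}\label{lem.tube}
Assume that $d(x,y)\le\la_2|x-y|$ on $\partial D$, for some $\la_2<1$. Then there exist Lipschitz extensions of the $\phi_e$ to $\overline D$, and a divergence free field $\xi$ in $D$, such that $|\xi|\le1$ and $\xi\cdot\nabla\phi_e=0$ a.e. for all $e$. Near $\partial D$, the field $\xi$ vanishes except in front of the gates. In front of a gate $g$ of $e$, it is constant, normal to $g$, and of modulus $w_e/|g|$. It points inward at the entry and outward at the exit.
\end{Lem}

\pf{Theorem~\ref{thm}}
The second part follows from the first one and from compactness. Indeed, $u_\ep(t,x)=u^0_\ep(X_\ep(t,x))$, so for $u^0_\ep=u^0$ and $\varphi$ in $C_c(\RR^2)$,
\[
\int\varphi\,\si_\ep u_\ep(t,\cdot)\,dx=\int\varphi(\ga(0))\,u^0(\ga(t))\,d\eta_\ep .
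\]
This gives \eqref{conv} by density, because the maps $u^0_\ep\mapsto\si_\ep u_\ep(t,\cdot)$ are contractions of $L^p$.

We now prove the first part. In Steps 1 and 2 we assume that $\eta_\ep\to\eta$. The bound $\si_\eta\ge a$ is then clear.

\step{Step 1. Necessity of {\rm(C1)}.}
If (C1) fails, the support of $\eta$ contains two paths $\ga,\ga'$ with $\ga(0)=\ga'(0)$, whose derivatives at $0$ exist and are linearly independent. They are limits of trajectories $\ga_\ep,\ga'_\ep$ of $b_\ep$. The map $(t,t')\mapsto\ga(t)-\ga'(t')$ has degree $\pm1$ on every small square centered at the origin. Hence $\ga_\ep(t_\ep)=\ga'_\ep(t'_\ep)$ for some $t_\ep,t'_\ep\to0$. By uniqueness of trajectories, $\theta_{t_\ep}\ga_\ep=\theta_{t'_\ep}\ga'_\ep$. In the limit $\ga=\ga'$, a contradiction.

\step{Step 2. Necessity of {\rm(C2)}.}
For all but countably many $r$ we have $\eta(\|\ga\|=r)=0$. Fix such an $r$ and set $\Om:=(-r,r)^2$. Let $U_k$ be the open set of the paths which map into $\Om$ some closed interval of length $k$ containing $0$. Write $\eta_\ep|_{U_k}=\alpha^k_\ep+\beta^k_\ep$, where $\alpha^k_\ep$ is the restriction of $\eta_\ep$ to the paths which stay in $\Om$ and have a period at most $k$. Along a subsequence, $\alpha^k_\ep\to\alpha^k$ and $\beta^k_\ep\to\beta^k$ for all integers $k\ge1$.

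A periodic trajectory is a point or a Jordan curve, and winding numbers are stable under uniform convergence. So the $\alpha^k$ are stationary flows carried by loops. They increase to such a flow $\alpha\le\eta^r$. Moreover $\eta|_{U_k}\le\alpha^k+\beta^k\le\eta|_{\overline{U_k}}$. By recurrence and the choice of $r$, both bounds tend to $\eta^r$ in total variation. Hence $\beta^k$ tends to the stationary flow $\beta:=\eta^r-\alpha$.

Let $\varphi\in C^\infty_c(\Om)^2$, and let $A\subset\Om$ be the set of starting points which defines $\beta^k_\ep$. Apply Sard's theorem to a stream function of $\si_\ep b_\ep$. For a.e. $x\in A$, the maximal arc $c(x)$ of orbit through $x$ in $\Om$ is a Jordan curve or a simple arc with ends on $\partial\Om$. It is run through in a finite time $L(x)\ge k$. By Green's formula, the circulation of $\varphi$ along $c(x)$ is at most $\|{\rm curl}\,\varphi\|_{L^1}$ in modulus. Since $\si_\ep\,dx$ is invariant, we may average along these arcs:
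\[
\Big|\int_A\varphi\cdot b_\ep\,\si_\ep\,dx\Big|=\Big|\int_A{1\over L(x)}\Big(\int_{c(x)}\varphi\cdot dy\Big)\si_\ep\,dx\Big|\le{|\Om|\over k}\,\|{\rm curl}\,\varphi\|_{L^1}.
\]
For $0<s<{\rm dist}({\rm supp}\,\varphi,\partial\Om)$, the first integral equals $\int G\,d\beta^k_\ep$, where
\[
G(\ga):={1\over s}\int_0^s\varphi(\ga(t))\cdot\dot\ga(t)\,dt
\]
belongs to $C_c(\Gamma)$. Letting $\ep\to0$ and then $k\to\infty$, we get $\int\varphi\cdot\xi_\beta\,dx=\int G\,d\beta=0$. Thus $\xi_\beta=0$.

\step{Step 3. Sufficiency: a finite family of circuits.}
Let $\eta$ satisfy the three conditions. The set of limits is closed, and the change of time $\ga\mapsto\ga(\la\,\cdot)$ preserves the conditions. So we may assume that we are in the setting of the lemmas. Fix finitely many functions $F_i\in\mathcal F_T$. It is enough to find, for each small $\ka$, a limit $\eta'$ of admissible flows such that
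\begin{equation}\label{goal}
\Big|\int F_i\,d\eta'-\int F_i\,d\eta\Big|\le C\ka\quad\mbox{for all }i.
\end{equation}
Here and below, $C$ depends only on $T$ and $r$. We assume that
\[
\ka<a/16,\qquad \la_2:=\la_1+\ka<1,\qquad\mbox{where }\la_1:=\la/(1-3\ka).
\]

Take the mesh of Lemma~\ref{lem.mesh}, and the measure $q$ of Lemma~\ref{lem.circ} with $\ka':=\ka^2h$. Remove from $q$ the circuits which have a crossing within distance $\varrho$ of a node. We fix $\varrho>0$ so small that their total duration is at most $\ka$. Next, divide $\Sigma$ into {\em windows} of length at most $\ell<\varrho/2$, by finitely many {\em marks} which include the nodes. The size of $\ell$ is fixed in Step 4.

Richter's theorem \cite{Ric} states that finitely many integrable functions on a measure space have the same integrals under some finitely supported non-negative measure. Applied to a subset of full $q$-measure, it gives circuits $c_j$ and weights $w_j>0$, finite in number, with the properties below. Crossings and passages carry the weight of their circuit.
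\begin{itemize}
\item[(a)] No crossing is a mark or is within distance $\varrho$ of a node. The weight of the crossings in a window $I$ is at most the flux through $I$, hence at most $\la|I|$.
\item[(b)] If $x,y$ are marks on $\partial Q$, the passages in $Q$ whose ends interlace with $\{x,y\}$ weigh at most $\la|x-y|$.
\item[(c)] In a good cell, the passages which are not straight weigh at most $4\ka^2h$.
\item[(d)] The sum $\sum w_et_e$ over the passages in $Q$ is at most $\int_{e\subset Q}t_e\,dm$. The differences add up, over all cells, to at most $2\ka$.
\item[(e)] $\big|\sum_jw_jF_i[c_j]-\int_{\Gamma_*}F_i\,d\eta\big|\le2\ka$ for all $i$.
\end{itemize}
It suffices to check these for $q$. Properties (a), (d), (e) follow from Lemma~\ref{lem.circ}. Property (c) holds because a non-straight passage contains a contact or a non-straight excursion. Property (b) follows from (a) if $x,y$ lie on the same side of $Q$. Otherwise, each passage in (b) contains an excursion whose ends lie strictly on opposite sides of the line through $x$ and $y$. This excursion meets, inside $Q$, every close enough parallel line. The bound on the flux through generic parallel chords and Fatou's lemma give (b).

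By Lemma~\ref{lem.unt} we separate the crossings without taking them out of their windows. By (a) and $\la_1>\la$, we can then replace the crossings by disjoint gates, placed in the same order in the interior of the same windows. A crossing of weight $w$ receives a gate of length $w/\la_1$. In each cell, the passages group the gates in non-interlacing pairs. The weight has density at most $\la_1$ on $\Sigma$, and no gate is within distance $\varrho/2$ of a node.

\step{Step 4. The field outside the good cells.}
We now construct a density $\si$ and a divergence free field $\xi$. Outside $\Om$, we set $\si:=1$. We let $\xi$ be constant and normal to $\partial\Om$ in the half-strip in front of each gate, with modulus $\la_1$ and the direction of the crossing. It vanishes elsewhere outside $\Om$.

Let $Q$ be a cell which is not good, and let $x,y\in\partial Q$. If they are on the same side, then $d(x,y)\le\la_1|x-y|$. If they are on two adjacent sides, both within distance $\varrho/2$ of the common vertex, then $d(x,y)=0$. In the remaining case $|x-y|$ is bounded from below by a positive number depending only on the mesh and on $\varrho$. Moving $x,y$ to the nearest marks and using (b), we get
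\[
d(x,y)\le\la|x-y|+4\ell\le\la_1|x-y|,
\]
provided that $\ell$ was chosen small enough. So Lemma~\ref{lem.tube} defines $\xi$ in $Q$. We set $\si:=1$ there.

\step{Step 5. The field in a good cell.}
Let $Q=(0,\de)\times(0,h)$, and let $z^-,z^+$ be the midpoints of its lower and upper sides. Draw the passages as disjoint simple arcs joining their gates.

There is a simple arc from $z^-$ to $z^+$ which crosses each passage $e$ transversally $n_e\in\{1,2\}$ times, with $n_e=1$ if $e$ is straight. Indeed, start from an arc which crosses once each passage separating $z^-$ from $z^+$, and no other. If some passages are missed, one of them borders a face of the drawing which the arc visits. Push a thin finger of the arc, inside this face, across that passage, and repeat.

Let $B:=[\ka\de,(1-\ka)\de]\times[\ka h,(1-\ka)h]$, and let $\si_Q\in[a,1]$ be the mean value of $\si_\eta$ over $Q$. To each intersection of the arc with a passage $e$ we assign a horizontal {\em lane}, which runs across $B$ and has height
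\[
h_e:={1\over\si_Q}\max\Big\{{w_e\over\la_1},\ (1-3\ka)\,{w_et_e\over n_e\de}\Big\}.
\]
For a straight passage $t_e\ge\de/\la$, so the maximum is the second term. By \eqref{kac}, (c) and (d), the total height is at most
\[
(1-3\ka)h+16\ka^2h/a<(1-2\ka)h.
\]
We can thus stack the lanes in $B$, in the order of the intersections, disjoint from each other and from the horizontal sides of $B$. In $B$ we set $\si:=\si_Q$. In a lane of $e$ we let $\xi$ be horizontal, of modulus $w_e/h_e\le\la_1\si_Q$, and directed to the side towards which $e$ crosses the arc. In the rest of $B$ we set $\xi:=0$.

The two vertical segments joining $z^\pm$ to $B$ split $Q\setminus B$ into two polygonal Jordan domains. The ends of the lanes are new gates. The pieces into which the arc cuts the passages group the gates of each domain in non-interlacing pairs.

Let us check the assumption of Lemma~\ref{lem.tube} for the left domain; the right one is symmetric. Its boundary has an outer part, on $\partial Q$, and an inner part. By (G1), (a) and $\ell<\varrho/2$, a horizontal side of $Q$ has weight at most $\ka^2h$. Its part within distance $s$ of a corner has weight at most $2\ka^4s$. There are four cases.
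\begin{itemize}
\item {\it Both points are outer.} On one side, $d(x,y)\le\la_1|x-y|$. On two sides meeting at a corner, $d(x,y)\le(\la_1+2\ka^4)|x-y|$. On the two horizontal sides, $d(x,y)\le(\la_1+2\ka^2)h$, while $|x-y|\ge h$.
\item {\it Both points are inner.} Only the vertical side of $B$ carries weight, so $d(x,y)\le\la_1|x_2-y_2|$.
\item {\it $x$ is inner and $y$ is on a horizontal side of $Q$}, say the upper one. If $x$ is on the segment joining $z^+$ to $B$, then $d(x,y)\le\la_1|z^+-y|\le\la_1|x-y|$. Otherwise $|x-y|\ge h-x_2\ge\ka h$, and $d(x,y)\le\la_1(h-x_2)+\ka^2h\le\la_2|x-y|$.
\item {\it $x$ is inner and $y$ is on the left side of $Q$.} Then $|x-y|\ge\ka\de=h/\ka$, and $d(x,y)\le3h\le3\ka|x-y|$.
\end{itemize}
In all cases $d(x,y)\le\la_2|x-y|$. So Lemma~\ref{lem.tube} defines $\xi$ in both domains. We set $\si:=1$ there.

\step{Step 6. Smoothing.}
The normal components of $\xi$ agree across all the interfaces. Hence $\div\xi=0$ in $\RR^2$, with $a\le\si\le1$ and $|\xi|\le\si$. If $\si_\ep,\xi_\ep$ are standard mollifications, the pairs $(\si_\ep,\xi_\ep/\si_\ep)$ are admissible, and $\xi_\ep/\si_\ep\to b:=\xi/\si$ in $L^1_{\rm loc}$. Let $\eta'$ be a limit point of their flows. It has density $\si$, and it is carried by solutions of $\dot\ga=b(\ga)$. To see the latter, pass to the limit in the integral of
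\[
\Big|\ga(t)-\ga(0)-\int_0^t\tilde b(\ga(s))\,ds\Big|
\]
against a cut-off in $\ga(0)$, with $\tilde b$ continuous and close to $b$ in $L^1_{\rm loc}$.

Almost every path spends zero time in a given null set. Hence the functions $\phi_e$ are constant along it while it is in their domain. Because of the form of $\xi$ near the interfaces, almost every path crosses them only through the interior of the gates, in the prescribed direction. A path which enters a domain by the entry of a pair $e$ has $0<\phi_e<w_e$. It can thus leave only by the exit of $e$, and it does leave, by recurrence.

Therefore, in $\Om$, almost every non-trapped path goes through the gates and lanes of one of the circuits $c_j$, in the right order. Let $P_j$ be the Palm measure of $\eta'$ at the first gate of $c_j$. It has mass $w_j$. Under $P_j$, let $t'_e$ be the time that the path takes for the passage $e$ of $c_j$. We claim that
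\begin{equation}\label{time}
\Delta:=\sum_j\int\sum_{e\mbox{\scriptsize\ in }c_j}|t'_e-t_e|\,dP_j\le C\ka.
\end{equation}
A cell $Q$ which is not good contributes at most $2|Q|$, since both densities are at most $1$. In a good cell, the time spent outside $B$ contributes at most $|Q\setminus B|\le4\ka|Q|$. The time spent in the lanes of $e$, multiplied by $w_e$, is $n_e\si_Qh_e(1-2\ka)\de$. This equals $(1-2\ka)(1-3\ka)w_et_e$ if $e$ is straight, and exceeds this value by at most $4\de w_e$ otherwise. By (c) and (d), the cell contributes at most $10\ka|Q|$ in all. This proves \eqref{time}.

\step{Step 7. Conclusion.}
For a path $\ga$ under $P_j$, let $\chi$ be the increasing piecewise affine map which sends the crossing times of $c_j$ to those of $\ga$. Then $|c_j(t)-\ga(\chi(t))|\le\ka$. Since $\ga$ is $1$-Lipschitz,
\[
\big|F_i(\theta_tc_j)-F_i(\theta_{\chi(t)}\ga)\big|\le\ka+\int_{t-T}^{t+T}|\chi'(s)-1|\,ds.
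\]
If $c_j$ is open, this is needed only when $[t-T,t+T]\subset[0,L_{c_j}]$. For the other $t\in[0,L_{c_j}]$ both terms on the left vanish, because $r>2T+1$. If $c_j$ is closed, $P_j$ is invariant under the shift by one turn, so $\int|\chi'(s)-1|\,dP_j$ is $L_{c_j}$-periodic in $s$. In both cases $\int_0^{L_{c_j}}|\chi'-1|\,ds=\sum_e|t'_e-t_e|$. Moreover,
\[
\int_{\Gamma_*}F_i\,d\eta'=\sum_j\int\!\!\int_0^{L_{c_j}}F_i(\theta_{\chi(t)}\ga)\,\chi'(t)\,dt\,dP_j .
\]
We deduce that
\[
\Big|\int_{\Gamma_*}F_i\,d\eta'-\sum_jw_jF_i[c_j]\Big|\le\ka|\Om|+(2T+1)\Delta\le C\ka.
\]
With (e), this settles the non-trapped paths.

By construction, $\sum_Q|\int_Q(\si-\si_\eta)\,dx|\le C\ka$. Hence, by \eqref{kac}, (d) and \eqref{time}, the masses trapped in the cells under $\eta$ and under $\eta'$ differ by at most $C\ka$ in total. On the paths trapped in one cell, $F_i$ oscillates by at most $\ka$. This gives \eqref{goal} and proves the theorem.\cqfd

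\pf{Lemma~\ref{lem.mesh}}
Approximate $\tau$ in $L^2(\Om)$ by a piecewise constant field. In this way we cut $\Om$ along generic lines into rectangles $K$, and choose unit vectors $n_K$, such that the functions $g_K:=1_K|\tau\cdot n_K|$ have $\sum_K\|g_K\|^2_{L^2}$ as small as we wish.

In each $K$, take coordinates in which $n_K$ is vertical, and a grid of $\de\times h$ rectangles translated uniformly at random. The cells are the intersections of these rectangles with $K$. Almost surely the lines of the grid are generic. The rectangles which meet $\partial K$ have total area $O(\de)$, and we do not count them as good.

Let $Mg_K$ be the Hardy--Littlewood maximal function of $g_K$ in the horizontal direction, taken over intervals ending at the given point. Property (G1) holds if $Mg_K\le\ka^4$ at the four corners. The expected area of the rectangles where this fails is at most
\[
4\,|\{Mg_K>\ka^4\}|\le C\ka^{-8}\|g_K\|_{L^2}^2.
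\]
We fix the rectangles $K$ so that these bounds add up to less than $\ka/2$.

Under (G1), the excursions with an end on a horizontal side have measure at most $2\ka^2h$. The other non-straight excursions leave by the vertical side through which they entered. Let $E_\de$ be the set of the paths with $\ga(0)\in K$ and $\dot\ga_1(0)\ne0$ which return to the vertical line through $\ga(0)$ before moving farther than $\de$ from it. These sets decrease to the empty set as $\de\to0$. By \eqref{area}, the expected total measure of the excursions in question is at most $\eta(E_\de)/\de$. So the rectangles in which their measure exceeds $\ka^2h$ have expected area at most $\ka^{-2}\eta(E_\de)$. It remains to take $\de$ small and to choose suitable translations.\cqfd

\pf{Lemma~\ref{lem.link}}
Fix $k>0$. For two paths and $z\in\RR^2$, let $N_z(\ga,\ga')$ be the number of $(t,t')\in[-k,k]^2$ such that $\ga(t)\in\overline\Om$ and $\ga(t)-\ga'(t')=z$. The Jacobian of $(t,t')\mapsto\ga(t)-\ga'(t')$ has modulus $|\det(\dot\ga(t),\dot\ga'(t'))|$. By the area formula, stationarity and (C1),
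\begin{equation}\label{inter}
{1\over\pi s^2}\int_{|z|<s}\iint N_z\,d\eta\,d\eta\,dz\le{4k^2\over\pi s^2}\int_{|z|<s}\int_\Om|\det(\tau(x),\tau(x-z))|\,dx\,dz .
\end{equation}
The right-hand side tends to $0$ with $s$, by continuity of translations in $L^1_{\rm loc}$.

Suppose that, during $[-k,k]$, the paths $\ga$ and $\ga'$ have excursions in the same cell with interlacing ends. The above map then has degree $\pm1$ on the product of the two time intervals. Indeed, by convexity we can deform the excursions, with fixed ends and inside the open cell, into two smooth arcs which meet once and transversally. Hence $N_z\ge1$ for all small $z$. By \eqref{inter} and Fatou's lemma, such pairs of paths are $\eta\otimes\eta$-negligible. So $m\otimes m$-almost no pair of excursions in a cell has interlacing ends.

For a cell $Q$, consider the support of the image of $m$ by the unordered pair of ends. Call {\em chords} its elements made of two distinct points. Interlacing is an open condition, so no two chords interlace.

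Only countably many points belong to two chords. To see this, let $\{x,y\}$ and $\{x,y'\}$ be distinct chords. Choose points $p_1,p_2,p_3$ in a fixed countable dense subset of $\partial Q$, such that $x,p_1,y,p_2,y',p_3$ are distinct and in cyclic order. Suppose that another point $\tilde x$, with chords $\{\tilde x,\tilde y\}$ and $\{\tilde x,\tilde y'\}$, gives the same triple. We may assume that $p_3,x,\tilde x,p_1$ are in this order. Then $\{x,y\}$ and $\{\tilde x,\tilde y'\}$ interlace, which is impossible.

Let $\Sigma_0$ consist of these points, for all cells, and of the nodes. Let the links be the chords which avoid $\Sigma_0$. As the flux has no atoms, $m$-a.e. excursion has its ends outside $\Sigma_0$.\cqfd

\pf{Lemma~\ref{lem.circ}}
The measure $q$ is the sum of three parts.

\step{Paths which leave $\Om$.} By recurrence and the choice of $r$, the visits to $\Om$ under $\eta-\eta^r$ take a finite time. They are open circuits. Counting them per unit time gives a measure which reproduces exactly the excursions of $\eta-\eta^r$. It also reproduces the integrals of the $F\in\mathcal F_T$, since $r>2T+1$. There are no contacts.

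\step{The flow $\alpha$.} A non-trapped loop $\ga$, of least period $L(\ga)$, gives a closed concatenation of excursions. If its leaf is a chain, the walk has displacement $0$. If its leaf is a cycle of $N$ points, the displacement is $kN$ for some $k\in\ZZ$.

In the latter case, draw the links of the cycle as disjoint arcs in their cells, transversal to $\Sigma$. They form a Jordan curve, which surrounds some point $z\in\Sigma$ not in the leaf. Linear homotopies in the cells show that $\ga$ has winding number $\pm k$ about $z$. So $|k|\le1$, and we have a closed circuit in both cases. The image of $\alpha/L$, restricted to the non-trapped loops, is again an exact representation without contacts.

\step{The flow $\beta$.} We may assume that its excursion measure $m_\beta$ is not zero. Under the normalized Palm measure, the successive excursions $(e_k)_{k\in\ZZ}$ form a stationary sequence. Let $x_k$ be the starting point of $e_k$. Since $\xi_\beta=0$, the crossings of $\Sigma$ in the two directions have the same distribution. Hence:
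\begin{itemize}
\item[($*$)] given its starting point, $e_0$ lies on either side of this point with probability $1/2$, and the same is true given its end point.
\end{itemize}

Fix $p\in(0,1)$. At each index $k$, independently with probability $p$, we {\em restart}: we replace $(e_l)_{l\ge k}$ by a new sample from the conditional law of $(e_l)_{l\ge0}$ given that it starts at $x_k$. Shifting and then restarting with probability $p$ defines a Markov chain on one-sided sequences, which preserves their law. From now on, $(e_k)_{k\in\ZZ}$ denotes the sequence of first terms in the stationary version of this chain. The law of each $e_k$ is unchanged. So is the joint law of consecutive excursions, given that there is no restart between them.

Choose a side $o_0$ of $x_0$ by an independent fair toss. This orients the leaf, and gives sides $o_k$ of $x_k$ and a walk $Z_k$ with $Z_0=0$. The sequence $(e_k,o_k)$ is stationary, and each $o_k$ is fair given all the excursions. By Birkhoff's theorem, $Z_n/n$ converges a.s. and in $L^1$ to the same shift invariant limit $V$ as $n\to+\infty$ and as $n\to-\infty$. We claim that $V=0$.

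Given a restart at $0$, the past and the future are conditionally independent given $(x_0,o_0)$. Since $V$ is a function of each of them, it is a function $f(x_0,o_0)$ on this event. But the restart is independent of the past, which determines $V$, $x_0$ and $o_0$. So $V=f(x_0,o_0)$ a.s., and by invariance $V=f(x_1,o_1)$ a.s.

Let $s=1$ if $e_0$ lies on the side $o_0$ of $x_0$, and $s=-1$ otherwise. Let $s'=-1$ if $e_0$ lies on the side $o_1$ of $x_1$, and $s'=1$ otherwise. Then $Z_1=(s+s')/2$. Since $V$ is the conditional expectation of $Z_1$ with respect to the invariant sets, ($*$) yields
\[
\EE[V^2]=\EE[VZ_1]=\tfrac12\,\EE[f(x_0,o_0)\,s]+\tfrac12\,\EE[f(x_1,o_1)\,s']=0.
\]
This proves the claim. In particular $\EE|Z_n|=o(n)$.

We now cut $e_0,\dots,e_{n-1}$ into closed blocks by loop erasure. Put $k_0:=0$. Let $k_i'$ be the last index in $[0,n]$ at which the walk equals $Z_{k_i}$, and put $k_{i+1}:=k'_i+1$, until $k'_i=n$. The values $Z_{k_i}$ go monotonically from $0$ to $Z_n$. So removing the $|Z_n|$ excursions $e_{k'_i}$ with $k_i'<n$ leaves at most $|Z_n|+1$ blocks, each with displacement $0$. We discard the blocks which use only one cell. The others are closed circuits. Let $q_\beta$ be the expected sum of their Dirac masses, multiplied by $|m_\beta|/n$, where $|m_\beta|$ is the total mass of $m_\beta$. Clearly $m_{q_\beta}\le m_\beta$.

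Call a junction {\em exceptional} if it is a restart or the end of a block, empty blocks included. The expected proportion of exceptional junctions is at most
\[
p':=p+2(\EE|Z_n|+1)/n.
\]
Contacts occur only at such junctions. Every removed or discarded excursion is adjacent to one.

Finally, for $F\in\mathcal F_T$, the integral of $F(\theta_t\,\cdot)$ over the excursion $e_k$ is bounded by $t_{e_k}$. It depends only on $e_{k-l},\dots,e_{k+l}$, provided that the $l$ excursions on each side of $e_k$ last at least $T$ in total. Under the original Palm measure, the probability that this proviso fails tends to $0$ as $l\to\infty$. The expected proportion of indices within distance $l+1$ of an exceptional junction is at most $(2l+3)p'$. Since $t_{e_0}$ is integrable, the three errors in the lemma are at most $\ka'$ if we choose $l$ large, then $p$ small, and then $n$ large.\cqfd

\pf{Lemma~\ref{lem.unt}}
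For each leaf which is used, take the whole leaf if it is a cycle. Otherwise, take a finite connected part containing all the points used. The finitely many links obtained can be drawn as disjoint arcs in their cells, transversal to $\Sigma$. Prolong each chain slightly beyond its end points. This gives disjoint simple arcs and Jordan curves.

Choose disjoint thin neighborhoods of these curves. They have coordinates $(z,y)$ in $J\times\RR$, with $J$ an interval, or in $(\RR/N\ZZ)\times\RR$, in which $\Sigma$ is $\{z\in\ZZ\}$.

Represent a circuit of duration $L$ by a continuous real function $z(t)$. It takes the integer values of the walk at the crossing times, and during each passage it lies in the open interval corresponding to the cell. We associate with the circuit a simple curve, as follows.
\begin{itemize}
\item If it is open, take $t\mapsto(z(t),t)$.
\item If it is closed with displacement $0$, start at a minimum of $z$, which is not an integer. Take $t\mapsto(z(t),t)$ for $t\in[0,L]$, and close this arc slightly to the left of $\min z$. If the leaf is a cycle, rescale $y$ so that its range has length less than $N$, and apply the map $(z,y)\mapsto(z\bmod N,\,z+y)$, which is then injective.
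\item If $z(t+L)=z(t)\pm N$, take $t\mapsto(z(t)\bmod N,\ z(t)\mp Nt/L)$. This curve is closed. Two times give the same point only if they differ by a multiple of $L$.
\end{itemize}
These curves are compact, so translations in $y$ make them pairwise disjoint. Their intersections with $\Sigma$ are the new crossings. In each cell the passages have become disjoint arcs, so their ends do not interlace.\cqfd

\pf{Lemma~\ref{lem.tube}}
Join the two gates of each pair by disjoint bands in $D$. Let $\mathcal T$ be the dual metric tree. It has a vertex for each complementary face, and an edge of length $w_e$ for each band. Define $\pi:\partial D\to\mathcal T$ by running through the edge $e$ at constant speed along each gate of $e$, and by staying at a vertex between gates. Then $\phi_e$ is the coordinate of the projection of $\pi$ on the edge $e$, and ${\rm dist}(\pi(x),\pi(y))=d(x,y)$.

Extend $\pi$ to a collar of $\partial D$ by composing it with the nearest point projection. This is well defined because $\pi$ is constant near the vertices. For a thin collar, the extension is $1$-Lipschitz. Indeed, this is clear for two points projecting on the same side or near the same vertex. The other pairs are at a distance bounded from below, and $\la_2<1$.

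A finite metric tree is geodesic, and any family of its closed balls which meet pairwise has a common point. By the theorem of Aronszajn and Panitchpakdi \cite{ArPa}, any $1$-Lipschitz map from a subset of a metric space into such a space has a $1$-Lipschitz extension to the whole metric space. So we extend $\pi$, and with it the functions $\phi_e$, to $\overline D$.

The sets $\{0<\phi_e<w_e\}$ are disjoint, and $\nabla\phi_e=0$ a.e. outside the set with the same index. Hence, for any choice of signs, the divergence free field $\xi:=\sum_e\pm R_\perp\nabla\phi_e$ satisfies $|\xi|\le1$ and $\xi\cdot\nabla\phi_e=0$ a.e. Going around $\partial D$, the function $\phi_e$ increases along one gate of $e$ and decreases along the other. So the signs can be chosen to give the required directions.\cqfd

\section{Examples}\label{s.exa}
In this section $a=1$. We call a family of operators $(S(t))_{t\ge0}$ a {\em homogenized limit} if, for some sequence of smooth divergence free fields with $|b_\ep|\le1$, the solution to \eqref{eque} with datum $u^0$ converges weakly to $S(t)u^0$, for all $t\ge0$ and all $u^0\in L^2(\RR^2)$.

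\subsection{The translation invariant case}
The following result describes all the effective equations with constant coefficients. The approximating fields are not assumed to be periodic or statistically homogeneous.

\begin{Pro}\label{pro.const}
A family $S(t)$ commuting with translations is a homogenized limit if and only if
\begin{equation}\label{const}
S(t)u^0(x)=\EE\big[u^0(x+Z_t\,\zeta)\big],
\end{equation}
where $\zeta$ is a fixed unit vector, and $Z$ is a real process with $Z_0=0$, stationary increments and $1$-Lipschitz paths.
\end{Pro}

The shear flows of \cite{Tar1,AHZ} give $Z_t=tV$, with $V$ a random variable. On the other hand, the mean value of $u^0$ over the circle of center $x$ and radius $t$ is not a homogenized limit. Neither is any other rotation invariant family commuting with translations, except the identity.

\medskip
\pf{Proposition~\ref{pro.const}}
Given $Z$, let $\eta_x$ be the law of $t\mapsto x+Z_t\zeta$. Then $\eta$ is a stationary flow of density $1$ which satisfies (C1). The field $\xi_{\eta^r}$ is divergence free, parallel to $\zeta$ and compactly supported, so it vanishes. Thus (C2) holds with $\alpha=0$, and Theorem~\ref{thm} applies.

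Conversely, let $S=S_\eta$ with $\eta$ as in Theorem~\ref{thm}. For each $t\ge0$, the law of $\ga(t)-x$ under $\eta_x$ is a.e. independent of $x$. By \eqref{Rlim} the matrix $R_\eta$ is constant. By (C1), almost all paths move parallel to one unit vector $\zeta$. Average the law of $(\ga-x)\cdot\zeta$ under $\eta_x$ over the points $x$ of a disc, and let the radius tend to infinity. Any limit point is the law of a process $Z$ satisfying \eqref{const}. Its increments are stationary, because $\eta$ is stationary and a time shift changes the starting point by a bounded amount.\cqfd

\subsection{The case of circular streamlines}
Let $0<v_1<v_2\le1$ and $\nu>0$. Let $Z_0=0$, and let $\dot Z$ be the stationary Markov process which jumps between $v_1$ and $v_2$ at rate $\nu$. Set $\bar v:=(v_1+v_2)/2$ and $s:=(v_2-v_1)/2$. Let $\partial$ be the derivative along a smooth flow $X$. Conditioning on $\dot Z_0$ gives a system of two transport equations, from which $u(t,x):=\EE[u^0(X(Z_t,x))]$ is seen to solve
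\begin{equation}\label{mem}
{\partial u\over\partial t}(t,x)-\bar v\,\partial u(t,x)=s^2\int_0^te^{-2\nu(t-t')}\,\partial^2u\big(t',X(\bar v(t-t'),x)\big)\,dt'.
\end{equation}
By Proposition~\ref{pro.const}, this equation with fading memory is a homogenized limit when $\partial=\partial/\partial x_1$.

\begin{Pro}\label{pro.circ}
Let $S(t)$ be given by \eqref{mem} in the unit disc, with $\partial$ the derivative with respect to the polar angle $\vartheta$, and by the identity outside the disc. Then $S=S_\eta$ for a stationary flow of density $1$ satisfying {\rm(C1)}, but $S$ is not a homogenized limit.
\end{Pro}

\pf{Proposition~\ref{pro.circ}}
The first assertion is obtained by rotating the points of the disc by the angle $Z_t$. Now suppose that $S=S_\eta$ for some $\eta$ as in Theorem~\ref{thm}. From the supports of the kernels of $S(t)$, and by stationarity, almost every path in the disc runs along a circle with angular velocity in $[v_1,v_2]$.

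Apply (C2) with $r>1$. All the velocities at a point of the disc have the same orientation and are non-zero, so $\beta$ has no mass in the disc. Hence almost every path there is a loop. It makes exactly one turn in its least period $2\pi/\omega$, with $\omega=\omega(\ga)\in[v_1,v_2]$.

Let $f:=e^{i\vartheta}$ in the disc, and $f:=0$ outside. Let $f_k(\ga)$ be the Fourier coefficients of $f\circ\ga$. Averaging over one period gives
\[
c(t):=\int\overline{f(\ga(0))}\,f(\ga(t))\,d\eta=\int\sum_{k\in\ZZ}|f_k(\ga)|^2\,e^{ik\omega t}\,d\eta .
\]
So $c$ is the Fourier transform of a non-zero finite measure which vanishes on $(0,v_1)$.

On the other hand, \eqref{mem} and $c(-t)=\overline{c(t)}$ give $c(t)=\pi e^{i\bar vt}g(|t|)$, where
\[
g''+2\nu g'+s^2g=0,\qquad g(0)=1,\qquad g'(0)=0.
\]
Thus $c$ decays exponentially, and the measure has a real analytic density. Such a density cannot vanish on an interval unless it is zero, a contradiction.\cqfd

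For $\nu=0$ all the paths are loops, and \eqref{mem} is a homogenized limit along circles as well as along lines.

\begin{thebibliography}{99}
\small
\bibitem{ABC} G. Alberti, S. Bianchini, G. Crippa, A uniqueness result for the continuity equation in two dimensions, {\em J. Eur. Math. Soc.} 16 (2014), 201--234.
\bibitem{Amb} L. Ambrosio, Transport equation and Cauchy problem for $BV$ vector fields, {\em Invent. Math.} 158 (2004), 227--260.
\bibitem{AHZ} Y. Amirat, K. Hamdache, A. Ziani, Homog\'en\'eisation d'\'equations hyperboliques du premier ordre et application aux \'ecoulements miscibles en milieu poreux, {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 6 (1989), 397--417.
\bibitem{ArPa} N. Aronszajn, P. Panitchpakdi, Extension of uniformly continuous transformations and hyperconvex metric spaces, {\em Pacific J. Math.} 6 (1956), 405--439.
\bibitem{Bon} F. Bonahon, The geometry of Teichm\"uller space via geodesic currents, {\em Invent. Math.} 92 (1988), 139--162.
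\bibitem{Bre1} Y. Brenier, The least action principle and the related concept of generalized flows for incompressible perfect fluids, {\em J. Amer. Math. Soc.} 2 (1989), 225--255.
\bibitem{Bre2} Y. Brenier, Remarks on some linear hyperbolic equations with oscillatory coefficients, in {\em Third International Conference on Hyperbolic Problems}, Studentlitteratur, Lund, 1991, 119--130.
\bibitem{Bri} M. Briane, Homogenization of linear transport equations. A new approach, {\em J. \'Ec. polytech. Math.} 7 (2020), 479--495.
\bibitem{BrCa} M. Briane, J. Casado-D\'\i az, Integral representations of the solutions to the homogenized transport equations, {\em ESAIM Control Optim. Calc. Var.} 32 (2026), article 26.
\bibitem{BrHe1} M. Briane, L. Herv\'e, Asymptotics of ODE's flows everywhere or almost-everywhere in the torus: from rotation sets to homogenization of transport equations, arXiv:2101.08995.
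\bibitem{BrHe2} M. Briane, L. Herv\'e, Specific properties of the ODE's flow in dimension two versus dimension three, arXiv:2111.02090.
\bibitem{Dal} A.-L. Dalibard, Homogenization of linear transport equations in a stationary ergodic setting, arXiv:math/0702059.
\bibitem{E} W. E, Homogenization of linear and nonlinear transport equations, {\em Comm. Pure Appl. Math.} 45 (1992), 301--326.
\bibitem{FrMi} J. Franks, M. Misiurewicz, Rotation sets of toral flows, {\em Proc. Amer. Math. Soc.} 109 (1990), 243--249.
\bibitem{HoXi} T. Y. Hou, X. Xin, Homogenization of linear transport equations with oscillatory vector fields, {\em SIAM J. Appl. Math.} 52 (1992), 34--45.
\bibitem{JaTz} P.-E. Jabin, A. E. Tzavaras, Kinetic decomposition for periodic homogenization problems, {\em SIAM J. Math. Anal.} 41 (2009), 360--390.
\bibitem{OkSe} H. Okamura, P. D. Seymour, Multicommodity flows in planar graphs, {\em J. Combin. Theory Ser. B} 31 (1981), 75--81.
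\bibitem{Ric} H. Richter, Parameterfreie Absch\"atzung und Realisierung von Erwartungswerten, {\em Bl. Deutsch. Ges. Versicherungsmath.} 3 (1957), 147--162.
\bibitem{Shn} A. I. Shnirelman, Generalized fluid flows, their approximation and applications, {\em Geom. Funct. Anal.} 4 (1994), 586--620.
\bibitem{Tar1} L. Tartar, Nonlocal effects induced by homogenization, in {\em Partial Differential Equations and the Calculus of Variations}, Vol. II, Birkh\"auser, Boston, 1989, 925--938.
\bibitem{Tar2} L. Tartar, {\em The General Theory of Homogenization. A Personalized Introduction}, Springer, Berlin, 2009.
\bibitem{Tas} T. Tassa, Homogenization of two-dimensional linear flows with integral invariance, {\em SIAM J. Appl. Math.} 57 (1997), 1390--1405.
\end{thebibliography}
\end{document}
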